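# Relaxation of a collisionless gas: a short proof by subtracting the conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki and Golse proved that a spherically symmetric collisionless gas in a ball with a diffusely reflecting wall approaches equilibrium at an algebraic rate. We give an elementary one-page proof, which yields the optimal rate. We subtract a small multiple of the law of conservation of mass from the boundary condition. This turns the renewal equation for the wall flux into an equation whose kernel has $L^1$ norm less than one. With one additional lemma, the same argument gives the optimal rate $t^{-d}$, without logarithmic loss, in every bounded $C^1$ domain of $\mathbb R^d$, $d\ge2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge 2$, be a bounded connected open set of class $C^1$, with outward normal $n_x$ and diameter $D$. Let $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. A collisionless gas with diffuse reflection at unit wall temperature obeys

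$$
\begin{cases}
\partial_tf+v\cdot\nabla_xf=0, & x\in\Omega,\\[2pt]
f(t,x,v)=\sqrt{2\pi}\,M(v)\displaystyle\int f(t,x,w)\,(w\cdot n_x)_+\,dw, & x\in\partial\Omega,\ v\cdot n_x<0,\\[2pt]
f|_{t=0}=f^{in}.
\end{cases}\tag{1}
$$

Put

$$
\rho=\frac1{|\Omega|}\iint f^{in}\,dx\,dv,\qquad A=\Big\|\frac{f^{in}}M-\rho\Big\|_{L^\infty},\qquad E_p(t)=\iint\Big|\frac{f(t,x,v)}{M(v)}-\rho\Big|^pM(v)\,dx\,dv .
$$

The main theorem of Aoki and Golse [1, Theorem 4.1] concerns the unit ball of $\mathbb R^3$ and data $f^{in}=f^{in}(|x|,|v|)$ with $0\le f^{in}\le C_0M$. It states that, for $1\le p<\infty$ and as $t\to\infty$,

$$
E_p(t)=O(t^{-3})+O(t^{-p}),\qquad\text{hence}\qquad E_p(t)^{1/p}=O\big(t^{-\min(1,3/p)}\big).
$$

These hypotheses give $A\le C_0$, so the following result contains their theorem.

**Theorem 1.** *Let $\Omega$ be the unit ball of $\mathbb R^3$, let $f^{in}=f^{in}(|x|,|v|)$, and suppose $A<\infty$. There is an absolute constant $C$ such that*

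$$E_p(t)\le CA^p\,t^{-3}\qquad\text{for all } t>0,\ 1\le p<\infty .$$

### Earlier results and proofs

- Aoki and Golse [1] compute a renewal equation for the wall flux. They then apply Feller's renewal theorem with remainder [6, Theorem 4], which rests on Laplace transform methods. This gives the rate $o(1/t)$ for the flux.
- Kuo, Liu and Tsai [9], building on Yu [11], obtain the optimal rate $t^{-d}$ in balls of dimension $d\le3$, also for non-radial data. They use quantitative estimates for sums of many independent flight times.
- In $C^2$ domains, Bernou and Fournier [3] obtain the $L^1$ rate $t^{-d}\log^2t$ by coupling two Markov processes. Bernou [2] obtains $t^{-d}\log^{d+1}t$ for $d=2,3$, using a subgeometric Harris theorem adapted from Cañizo and Mischler.
- In smooth strictly convex domains of $\mathbb R^3$, Jin and Kim [8] bound velocity moments, uniformly in $x$, by $Ct^{-3}\log^2t$. They combine a Harris-type argument with an $L^1$–$L^\infty$ bootstrap.
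- Lods and Mokhtar-Kharroubi [10] obtain algebraic rates for general diffuse boundary operators by a Tauberian method.

### What is new

The estimate of Theorem 1 is known from [9]. The main contribution here is its proof, in Section 3. Like the proof in [1], it starts from uniqueness, the maximum principle and conservation of mass. Beyond these it needs one application of dominated convergence and one supremum estimate. It uses no renewal theorem, transform, coupling, Lyapunov function or limit theorem, and it does not compute the renewal kernel.

The method also works without symmetry.

**Theorem 2.** *Let $\Omega\subset\mathbb R^d$, $d\ge2$, be any bounded connected $C^1$ domain, and suppose $A<\infty$. There is $C=C(\Omega)$ such that, for all $t>0$ and almost all $(x,v)$,*

$$
\Big|\frac{f(t,x,v)}{M(v)}-\rho\Big|\le CA\,t^{-d}+A\,\mathbf 1_{\{|v|<2D/t\}} ,
$$

*and $E_p(t)\le CA^p\,t^{-d}$ for all $1\le p<\infty$.*

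To my knowledge, this rate without logarithms is new for general domains. Theorem 2 does not supersede [2, 3, 8, 10], which also allow other initial data or other wall laws. It is proved in Section 4 and is not needed for Theorem 1.

The rates are optimal, by the slow-particle argument of [1]. Take $f^{in}=M\mathbf 1_{\{|v|>1\}}$ and a ball $B(x_0,2\delta)\subset\Omega$. For $t\ge\delta$, the solution vanishes on $\{|x-x_0|<\delta,\ |v|<\delta/t\}$. Hence $E_p(t)\ge c\rho^pt^{-d}$ with $c,\rho>0$.

## 2. Notation

Introduce the probability measures

$$
dm=|\Omega|^{-1}M(v)\,dx\,dv,\qquad d\sigma_x=\sqrt{2\pi}\,(v\cdot n_x)_+M(v)\,dv\quad(x\in\partial\Omega).
$$

For $x\in\Omega$ and $v\neq0$, or $x\in\partial\Omega$ and $v\cdot n_x>0$, the backward exit time is

$$
\tau=\tau(x,v)=\inf\{s>0:x-sv\notin\Omega\},\qquad 0<\tau\le D/|v| .
$$

Let $h=f/M-\rho$. We take a Borel representative of $h^{in}=f^{in}/M-\rho$ with $|h^{in}|\le A$ everywhere, radial in the case of Theorem 1. We extend it by zero to $x\in\partial\Omega$.

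As in [1], problem (1) is understood along characteristics. Writing $u(t,x)$ for the value of $h$ emitted by the wall, it reads

$$
h(t,x,v)=\begin{cases}h^{in}(x-tv,v),&\tau>t,\\ u(t-\tau,\,x-\tau v),&\tau\le t,\end{cases}\tag{2}
$$

$$
u(t,x)=\int h(t,x,v)\,d\sigma_x(v).\tag{3}
$$

This problem has a unique solution that is bounded on bounded time intervals. It satisfies the maximum principle and conserves mass:

$$
|h|\le A,\qquad |u|\le A,\qquad \int h(t,\cdot,\cdot)\,dm=0 .\tag{4}
$$

These standard facts are used without proof in [1]. For completeness, they are proved in the Appendix.

Finally, $\tau>r$ forces $|v|<D/r$, and $v$ has a bounded density under both $m$ and $\sigma_x$. So there is a constant $B=B(d,D)$ with

$$
m(\tau>r)\le Br^{-d},\qquad \sigma_x(\tau>r)\le Br^{-d}\qquad(r>0).\tag{5}
$$

## 3. Proof of Theorem 1

The problem and the datum are invariant under rotations $(x,v)\mapsto(Rx,Rv)$. By uniqueness, $u=u(t)$ does not depend on $x$.

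**Step 1. Two relations for $u$.** Let $K$ be the law of $\tau$ under $\sigma_x$, for any fixed $x\in\partial\Omega$. Let $Q$ be the law of $\tau$ under $m$.

We have $\tau(x,v)=\tau(x,v/|v|)/|v|$. Under either measure, the speed $|v|$ is independent of $(x,v/|v|)$ and has a positive density on $(0,\infty)$. Hence $K$ and $Q$ have positive densities $K(s)$ and $Q(s)$ on $(0,\infty)$.

Let $0<r\le t$. Split the integrals in (3) and (4) according to whether $\tau\le r$ or $\tau>r$. On the first part $h=u(t-\tau)$, by (2). The second part contributes at most $ABr^{-3}$ in absolute value, by (4) and (5). Thus

$$
u(t)=\int_0^ru(t-s)K(s)\,ds+R_1,\qquad 0=\int_0^ru(t-s)Q(s)\,ds+R_2,\tag{6}
$$

with $|R_1|,|R_2|\le ABr^{-3}$.

**Step 2. Subtraction.** Since $|a|=a+2(-a)_+$ and $\int K=\int Q=1$, we have for $\varepsilon>0$

$$
q:=\int_0^\infty|K-\varepsilon Q|\,ds=1-\varepsilon+2\varepsilon\int_0^\infty\big(Q-K/\varepsilon\big)_+\,ds .\tag{7}
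$$

The last integrand is at most $Q$. It tends to zero pointwise as $\varepsilon\to0$, because $K>0$. By dominated convergence, we can fix $\varepsilon\in(0,1)$ for which the last integral is less than $1/2$. Then $q<1$.

Subtracting $\varepsilon$ times the second relation in (6) from the first gives

$$
|u(t)|\le q\sup_{[t-r,\,t]}|u|+2ABr^{-3}\qquad(0<r\le t).\tag{8}
$$

**Step 3. Decay at the wall.** Fix $\lambda\in(0,1)$ with $\lambda^3>q$. For $T>0$, let $N_T=\sup_{0<t\le T}t^3|u(t)|$, which is finite by (4). Take $r=(1-\lambda)t$ in (8), multiply by $t^3$, and take the supremum over $0<t\le T$:

$$
N_T\le q\lambda^{-3}N_T+2AB(1-\lambda)^{-3}.
$$

Since $q\lambda^{-3}<1$, this gives $N_T\le C_1A$ with an absolute constant $C_1$. As $T$ is arbitrary,

$$
|u(t)|\le C_1A\,t^{-3}\qquad(t>0).
$$

**Step 4. Decay in the interior.** Where $\tau\le t/2$, formula (2) gives $|h|=|u(t-\tau)|\le8C_1At^{-3}$. The set where $\tau>t/2$ has $m$-measure at most $8Bt^{-3}$, by (5). Since $|h|\le A$ everywhere,

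$$
E_p(t)=|\Omega|\int|h|^p\,dm\le|\Omega|A^{p-1}\int|h|\,dm\le 8|\Omega|(C_1+B)\,A^p\,t^{-3}.\qquad\blacksquare
$$

**Related ideas.** The reduction to a scalar renewal equation is that of [1]. There, conservation of mass serves only to identify the limit. In [9] it is combined with separate estimates on the fluctuations of the flux.

Obtaining a contraction by removing a common part from a kernel is Doeblin's idea [4]; see [7] for its use on the renewal equation. The pointwise minorization $K\ge\varepsilon Q$ is false here for every $\varepsilon>0$, since $K(s)\asymp s^{-5}$ and $Q(s)\asymp s^{-4}$ at infinity. Identity (7) shows that this does not matter: the failure costs $o(\varepsilon)$, while the subtraction gains $\varepsilon$.

In transform terms, the subtraction removes the zero of $1-\widehat K$ at the origin. This is also done in Banach algebra proofs of the renewal theorem, which then invoke Wiener's lemma. Here $q<1$ makes that lemma unnecessary.

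## 4. Proof of Theorem 2

Now $u$ depends on the boundary point, so we record where a backward flight ends as well as its duration. Let $K_x$ and $Q$ be the laws of $(s,y)=(\tau,x-\tau v)$ under $\sigma_x$ and $m$ respectively. They are probability measures on $(0,\infty)\times\partial\Omega$.

In a non-convex domain, one flight cannot reach the whole wall, so we average over the number of flights. Let $K_x^n$ be the law of the total duration and final point of $n$ successive flights from $x$, where a flight starting at $z$ has law $K_z$. Set

$$P_x=\sum_{n\ge1}2^{-n}K^n_x .$$

**Lemma.** *The measures $Q$ and $P_x$ have densities with respect to $ds\,dS_y$. There is a measurable function $\kappa>0$ with $P_x(s,y)\ge\kappa(s,y)$ for all $x,y\in\partial\Omega$ and $s>0$.*

*Proof.* For fixed $v$, the substitution $x=y+sv$ gives $dx=|v\cdot n_y|\,ds\,dS_y$. So $Q$ has a density.

For distinct $x,y\in\partial\Omega$, write $x\sim y$ if the open segment between them lies in $\Omega$ and is transversal to $\partial\Omega$ at both ends. This relation is symmetric. It is open in $\partial\Omega\times\partial\Omega$, because the boundary is $C^1$.

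The substitution $v=(x-y)/s$ gives $dv=s^{-d-1}|n_y\cdot(x-y)|\,ds\,dS_y$. By the area formula, $K_x$ has density

$$
K_x(s,y)=\sqrt{2\pi}\;\mathbf 1_{\{x\sim y\}}\,\frac{|n_x\cdot(x-y)|\,|n_y\cdot(x-y)|}{s^{d+2}}\,M\Big(\frac{x-y}s\Big).
$$

This function is lower semicontinuous in $(x,s,y)$, and positive exactly when $x\sim y$. Since $K_x$ has mass one, every $x$ is related to some $y$.

Next we show that any two boundary points are joined by a finite chain $x\sim x_1\sim\dots\sim y$. (A property of this kind goes back to Evans [5].) Being joined by a chain is an equivalence relation with open classes. If there were more than one class, $\partial\Omega$ would split into disjoint nonempty compact sets $F_1,F_2$, with no point of $F_1$ related to a point of $F_2$.

The function $\operatorname{dist}(\cdot,F_1)-\operatorname{dist}(\cdot,F_2)$ then takes both signs on the connected set $\Omega$, so it vanishes at some $z\in\Omega$. The largest open ball in $\Omega$ centred at $z$ is tangent to $\partial\Omega$ at a point $y_1\in F_1$ and at a point $y_2\in F_2$. A chord of a ball is transversal to its sphere at both ends. Hence $y_1\sim y_2$, a contradiction.

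Finally,

$$
K_x^{n+1}(s,y)=\int_0^s\!\!\int_{\partial\Omega}K_x(s',z)\,K^n_z(s-s',y)\,dS_z\,ds' .
$$

By induction and Fatou's lemma, $K^n_x(s,y)$ is lower semicontinuous in $(x,s,y)$. By induction it is also positive for all $s>0$ whenever a chain of $n$ steps joins $x$ to $y$. Indeed, a nonnegative lower semicontinuous integrand that is positive at one point has positive integral.

So $P_x(s,y)$ is lower semicontinuous and everywhere positive, with values in $(0,\infty]$. Since $\partial\Omega$ is compact, the same holds for $\kappa(s,y)=\min_{x}P_x(s,y)$. $\square$

We now repeat the steps of Section 3. Extend $u$ by zero to $t<0$, and put $\chi=\mathbf 1_{\{t\ge0\}}$. Define the positive operator

$$(\mathcal Kw)(t,x)=\int w(t-s,y)\,dK_x(s,y).$$

By (2)–(4), we have $|u-\mathcal Ku|\le A(\chi-\mathcal K\chi)$ on $\mathbb R\times\partial\Omega$. Apply $\mathcal K^j$ and sum over $0\le j<n$. The result is

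$$
|u-\mathcal K^nu|\le A(\chi-\mathcal K^n\chi),
$$

and for $t\geq0$ the right side equals $A\,K_x^n(s>t)$. Average over $n$ with weights $2^{-n}$, and use $|u|\le A$ on the region $r<s\le t$. For $0<r\le t$ this gives

$$
\Big|u(t,x)-\int_{s\le r}u(t-s,y)\,dP_x\Big|\le A\,P_x(s>r)\le AB'r^{-d},\tag{9}
$$

where $B'=B\sum_{n\ge1}2^{-n}n^{d+1}$. The last inequality follows from (5): if $n$ flights last longer than $r$ in total, one of them lasts longer than $r/n$.

Conservation of mass gives, as in (6),

$$
\Big|\int_{s\le r}u(t-s,y)\,dQ\Big|\le ABr^{-d}.\tag{10}
$$

By the Lemma and the identity used in (7),

$$
\sup_x\int|P_x-\varepsilon Q|\,ds\,dS_y\le q:=1-\varepsilon+2\varepsilon\int\big(Q-\kappa/\varepsilon\big)_+\,ds\,dS_y .
$$

By dominated convergence, $q<1$ for some $\varepsilon\in(0,1)$ depending only on $\Omega$. Combining (9) with $\varepsilon$ times (10), we find that $U(t)=\sup_x|u(t,x)|$ satisfies

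$$
U(t)\le q\sup_{[t-r,\,t]}U+A(B+B')r^{-d}\qquad(0<r\le t).
$$

Step 3, with exponent $d$ in place of $3$, gives $U(t)\le C_1At^{-d}$ with $C_1=C_1(\Omega)$.

If $|v|\ge2D/t$, then $\tau\le t/2$, and (2) gives $|h(t,x,v)|\le2^dC_1At^{-d}$. Otherwise $|h|\le A$. This is the pointwise bound. Integrating it and using $|h|^p\le A^{p-1}|h|$ gives the bound on $E_p$. $\blacksquare$

## Appendix. The standard facts of Section 2

**Existence, uniqueness and the maximum principle.** Substituting (2) into (3) gives a fixed-point equation $u=\Phi u$ for bounded Borel functions on $[0,T]\times\partial\Omega$. In the norm $\sup e^{-t}|u(t,x)|$, the map $\Phi$ has Lipschitz constant at most

$$\theta=\sup_x\int e^{-\tau}\,d\sigma_x .$$

For the ball, the integral does not depend on $x$, so $\theta<1$. For a general compact $C^1$ boundary, there is $\delta>0$ such that $\tau(x,v)\ge\delta/|v|$ whenever $v\cdot n_x\ge|v|/2$. So again $\theta<1$.

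Thus $\Phi$ has a unique fixed point, for every $T$. Since $\Phi$ preserves the closed set $\{|u|\le A\}$, we get $|u|\le A$, and then $|h|\le A$ by (2).

**Conservation of mass.** Fix $v\ne0$ and cut $\Omega$ into chords $\{y+sv:0<s<L\}$ with endpoints on $\partial\Omega$. Chords that are tangent to $\partial\Omega$ at an endpoint are negligible, by Sard's lemma. On each remaining chord, (2) says that $h(t,y+sv,v)$ is a function of $t-s$. Therefore

$$
\int_0^L\big[h(t,y+sv,v)-h^{in}(y+sv,v)\big]\,ds=\int_0^t\big[u(t',y)-h(t',y+Lv,v)\big]\,dt' .
$$

Integrate over the chords with respect to $|v\cdot n|\,dS$. This measure is the same at both ends, being $|v|$ times the projected area on $v^\perp$. We obtain

$$
\int_\Omega\big[h(t,x,v)-h^{in}(x,v)\big]dx=\int_0^t\!\!\int_{\partial\Omega}\big[u(t',x)(-v\cdot n_x)_+-h(t',x,v)(v\cdot n_x)_+\big]\,dS_x\,dt' .
$$

Multiply by $M(v)$ and integrate in $v$. The right side vanishes by (3). Hence $\int h(t)\,dm=\int h^{in}\,dm$, which is zero by the definition of $\rho$.

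For arbitrary bounded data, the map $h^{in}\mapsto h(t)$ is thus linear, order preserving and mass preserving. So changing $h^{in}$ on a null set changes $h(t)$ only on a null set, and the choice of representative in Section 2 is immaterial.
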